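\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\evar}{evar}
\def\D{\mathfrak{D}}
\def\Sg{\mathfrak{S}}
\def\Wc{\mathcal{W}}
\def\Rc{\mathrel{\mathcal{R}}}
\def\Lc{\mathrel{\mathcal{L}}}
\def\Jc{\mathcal{J}}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\ep{\varepsilon}
\def\wt{\widetilde}

\title{On the finite basis problem for locally inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bipartite graphs labelled by group elements are used to determine which finite locally inverse semigroups belong to a variety generated by a finitely based finite semigroup. It is shown that (i) no finite semigroup whose variety contains the five-element semigroup $A_2$ and a non-nilpotent group is finitely based, (ii) every finite $E$-solid strict regular semigroup, in particular every finite completely simple semigroup, embeds into a finitely based finite one, and (iii) a finite locally inverse semigroup is strongly non-finitely based if and only if it is not strict or it has both a non-associative pseudosemilattice and a non-nilpotent subgroup. For strict semigroups, the finite basis problems for identities and for bi-identities are shown to be equivalent.
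\end{abstract}

\maketitle

\section{Introduction}

A regular semigroup $S$ is \emph{locally inverse} if the monoid $eSe$ is inverse for each idempotent $e$. The set $E(S)$ of idempotents then carries a binary operation, $e\wedge f$ being the largest idempotent in $eSf$, and $(E(S),\wedge)$ is the \emph{pseudosemilattice} of $S$. A regular semigroup is \emph{strict} if it is a subdirect product of completely simple and completely $0$-simple semigroups; equivalently, every $eSe$ is a Clifford semigroup \cite{La}. It is \emph{$E$-solid} if for all idempotents $e\Rc f\Lc g$ there is an idempotent $h$ with $e\Lc h\Rc g$. A locally inverse semigroup is $E$-solid exactly when its pseudosemilattice is associative \cite[Theorem 4.1]{Au95}. The basic example that is not $E$-solid is the five-element completely $0$-simple semigroup $A_2$ with four idempotents.

A finite algebra is \emph{finitely based} if its identities follow from finitely many of them. It is \emph{inherently non-finitely based} if it lies in no finitely based locally finite variety. Following Volkov \cite{Vo01}, it is \emph{strongly non-finitely based} if it lies in no variety generated by a finitely based finite algebra. Auinger and Oliveira \cite{AO} proved that a finite pseudosemilattice is finitely based if it is associative, and inherently non-finitely based otherwise. It is natural to ask what becomes of this dichotomy for the semigroups from which pseudosemilattices arise.

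A finite locally inverse semigroup which is not strict has the Brandt monoid $B_2^1$ as a divisor, and is therefore inherently non-finitely based by a theorem of Sapir \cite{Sa1}. By Sapir's description \cite{Sa2}, no finite strict regular semigroup has that property. The strict case is nevertheless the hard one. Finite groups are finitely based \cite{OP}, but finite groups with a constant need not be \cite{Br}, and neither need finite completely simple semigroups \cite{Ma84}. Non-finitely based completely $0$-simple semigroups occur already over the two-element group, see Mashevitzky \cite{Ma83,Ma07} and the discussion in \cite[Section 2]{LN}. The closest earlier result of a general nature is Volkov's theorem \cite{Vo89}: a variety containing $A_2$ is not finitely based if it contains a group outside the variety generated by its idempotent generated members. The hypothesis of that theorem is lost when the variety is enlarged, so it gives no strongly non-finitely based semigroups. Indeed, the existence of strongly non-finitely based semigroups that are not inherently so was a problem of Volkov \cite{Vo01}, solved only recently by Gusev, O.~Sapir and Volkov \cite{GSV} by means of a $\Jc$-trivial monoid with $42$ elements.

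The aim of this paper is a complete description of the strongly non-finitely based finite locally inverse semigroups (Theorem \ref{main}). Apart from those which are not strict, they are precisely the ones that have a non-associative pseudosemilattice \textbf{and} a non-nilpotent subgroup. Every other finite locally inverse semigroup embeds into a finitely based finite strict regular semigroup.

The two halves of this result are of independent interest. The negative half, proved in section \ref{negative}, concerns arbitrary finite semigroups: if a finitely based finite semigroup has $A_2$ in its variety, then all its subgroups are nilpotent. Like the arguments in \cite{AO,Ma83,Vo89}, the proof exploits cycles too long to be seen by identities in few variables. A single long cycle is replaced here by a graph of large girth with so many edges that a counting argument applies. (Large girth has been used for semirings in \cite{JRZ}.) The positive half, proved in sections \ref{classW} and \ref{description}, includes a substitute for the Oates--Powell theorem which survives Mashevitzky's counterexample: every finite completely simple semigroup embeds into a finitely based finite completely simple semigroup. Its proof adapts the method of Oates and Powell, in the form given by Kov\'acs and Newman \cite{KN}, to the presence of a sandwich matrix.

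Preliminaries are collected in section \ref{gain}. Applications, among them the transfer of the results to e-varieties, are given in section \ref{supplements}. For the semigroups on the positive side of the dichotomy we settle the finite basis property itself only in the cases treated in Proposition \ref{nilpotent} and Theorem \ref{Agroups}; a general criterion for them is not obtained.

\section{The semigroups $M(\D)$}\label{gain}

\subsection{Gain graphs}
We encode sandwich matrices by labelled graphs, as did Graham \cite{Gr} and Houghton \cite{Ho}. All graphs are finite, non-empty and bipartite, have no multiple edges and no isolated vertices, and come with a partition into \emph{left} and \emph{right} vertices which homomorphisms must respect. An edge is written as a pair $(\la,i)$ with $\la$ a right and $i$ a left vertex; any other pair of this form is a \emph{non-edge}. A graph is \emph{complete} if it has no non-edges. It is a \emph{block graph} if all its connected components (\emph{blocks}) are complete, or equivalently, if it has no induced path with three edges.

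A \emph{gain graph} $\D=(D,K,\ga)$ consists of a graph $D$, a finite group $K$ and a labelling $\ga$ of the edges of $D$ by elements of $K$. Let $I$ and $\Lambda$ be the sets of left and right vertices. The semigroup $M(\D)$ consists of $I\times K\times\Lambda$, together with a zero if $D$ is not complete, with multiplication
\[
(i,g,\la)(j,h,\mu)=\begin{cases}(i,g\,\ga(\la,j)\,h,\mu)&\text{if $(\la,j)$ is an edge,}\\ 0&\text{otherwise.}\end{cases}
\]
By the Rees theorem, the finite completely simple and completely $0$-simple semigroups are the semigroups $M(\D)$, possibly with a zero adjoined. Over the trivial group, the path with three edges gives $A_2$ and two disjoint edges give the Brandt semigroup $B_2$.

The \emph{gain} of a walk is the product of the labels of its edges, a label being inverted when its edge is traversed from the left to the right vertex. For a map $f$ from the vertices to $K$, the passage from $\ga(\la,i)$ to $f(\la)\ga(\la,i)f(i)^{-1}$ is called \emph{switching}. It conjugates the gains of closed walks and does not change $M(\D)$ up to isomorphism. By switching, all labels on a given forest can be made equal to $1$. In particular, $A_2$ embeds into $M(\D)$ unless $D$ is a block graph.

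If $D'$ is an induced subgraph and $K'$ is a subgroup containing its labels, then $M(D',K',\ga)$ is a subsemigroup of $M(\D)$. We shall use the following observation.
\begin{equation}\label{small}
\parbox{0.86\textwidth}{Any $m$ elements of $M(\D)$ lie in a subsemigroup $M(D',K',\ga)$ such that $D'$ has at most $4m+4$ vertices, and which is generated by a number of elements depending on $m$ only.}
\end{equation}
Indeed, let $D'$ be induced on the indices of the given elements, the two vertices of a non-edge (if there is one), and a neighbour of each of these. Let $K'$ be generated by the labels of $D'$ and the group components of the given elements.

Now let $\D=(D,K,\ga)$ and $\D_t=(D_t,K_t,\ga_t)$, $1\le t\le N$, be gain graphs and let $h_t\colon D\to D_t$ be homomorphisms. For an edge $\ep$ of $D$ put $\wt\ga(\ep)=(\ga_t(h_t\ep))_t\in\prod_t K_t$. We say that the family $(h_t)$
\begin{itemize}
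\item \emph{separates vertices} if any two distinct vertices have distinct images under some $h_t$;
\item \emph{reflects non-edges} if each non-edge is mapped to a non-edge by some $h_t$;
\item \emph{covers} $\ga$ if there are a subgroup $U\le\prod_tK_t$ containing all $\wt\ga(\ep)$ and a surjective homomorphism $\theta\colon U\to K$ with $\theta(\wt\ga(\ep))=\ga(\ep)$ for every edge $\ep$.
\end{itemize}
The variety of semigroups generated by a class $\mathcal C$ is denoted by $\var\mathcal C$.

\begin{Lemma}\label{build}
If $(h_t)$ separates vertices, reflects non-edges and covers $\ga$, then $M(\D)\in\var\{M(\D_1),\dots,M(\D_N)\}$.
\end{Lemma}
\begin{proof}
For $u\in U$ let $[i,u,\la]=((h_ti,u_t,h_t\la))_t\in\prod_tM(\D_t)$; this tuple determines $i$, $u$ and $\la$. Let $Y$ be the set of all such tuples and let $Z$ be the set of all tuples having a zero coordinate. The product $[i,u,\la][j,v,\mu]$ equals $[i,u\wt\ga(\la,j)v,\mu]$ if $(\la,j)$ is an edge, and lies in $Z$ otherwise. So $[i,u,\la]\mapsto(i,\theta(u),\la)$ defines a homomorphism onto $M(\D)$, from $Y$ if $D$ is complete, and from $Y\cup Z$ (with $Z$ sent to $0$) if it is not.
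\end{proof}

\begin{Cor}\label{withA2}
If $(h_t)$ covers $\ga$, then $M(\D)\in\var\{A_2,M(\D_1),\dots,M(\D_N)\}$. In particular, $M(\D)\in\var\{A_2,K\}$ if $D$ is a forest.
\end{Cor}
\begin{proof}
The graph of $A_2$ has left vertices $1,2$, right vertices $1,2$, and the single non-edge $(2,2)$. Send one vertex of $D$, or the two vertices of one non-edge, to $2$ and all other vertices to $1$. These homomorphisms separate vertices and reflect non-edges, and we may add them to the given family. If $D$ is a forest, switch all labels to $1$. The homomorphism onto a single edge, with group $K$ and label $1$, then covers $\ga$.
\end{proof}

\subsection{Membership in a finitely generated variety}
With an idempotent $e$ of a finite semigroup $S$ we associate a gain graph $\Sg_e=(D_e,H_e,\ga_e)$. Its left vertices are the elements of the $\mathcal L$-class $L_e$ and its right vertices are the elements of the $\mathcal R$-class $R_e$. A pair $(q,r)$ is an edge if $qr\in H_e$, and its label is then $qr$. Up to switching, $\Sg_e$ arises from any gain graph that describes the $\Jc$-class of $e$ by replacing each vertex with $|H_e|$ copies. A finite regular semigroup is $E$-solid if and only if all $D_e$ are block graphs; otherwise $A_2$ divides it. Lemma \ref{build} has the following partial converse.

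\begin{Lemma}\label{member}
Let $\mathcal C$ be a finite set of finite semigroups and let $M(D,K,\ga)\in\var\mathcal C$. Then there are idempotents $e_1,\dots,e_N$ of members of $\mathcal C$ and homomorphisms $h_t\colon D\to D_{e_t}$ which reflect non-edges and cover $\ga$.
\end{Lemma}
\begin{proof}
There is a homomorphism $\varphi$ onto $M(D,K,\ga)$ from a subsemigroup $Y$ of a product $S_1\times\dots\times S_N$ of members of $\mathcal C$. Among the $\Jc$-classes of $Y$ that contain an element with non-zero image there is a least one, $J$. It is regular, and $\varphi$ maps each of its $\mathcal R$-classes, $\mathcal L$-classes and maximal subgroups onto a set of the same kind \cite[Lemma 4.6.10]{RS}. Let $e=(e_t)_t$ be an idempotent of $J$ and let $U$ be its $\mathcal H$-class in $Y$. Write $\varphi(e)=(i_0,p^{-1},\la_0)$, where $p=\ga(\la_0,i_0)$. The rule $\varphi(u)=(i_0,\theta(u)p^{-1},\la_0)$ defines a surjective homomorphism $\theta\colon U\to K$.

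Choose elements $r_i\Lc e$ and $q_\la\Rc e$ of $Y$ with $\varphi(r_i)=(i,p^{-1},\la_0)$ and $\varphi(q_\la)=(i_0,1,\la)$. Let $h_t(i)$ and $h_t(\la)$ be the $t$th coordinates of $r_i$ and $q_\la$. If $(\la,i)$ is an edge, then $\varphi(q_\la r_i)=(i_0,\ga(\la,i)p^{-1},\la_0)$. Hence $q_\la r_i\in J$, so $q_\la r_i\in U$ and $\theta(q_\la r_i)=\ga(\la,i)$. Thus the $h_t$ are homomorphisms covering $\ga$. If all $h_t$ map a pair $(\la,i)$ to edges, then some power of $q_\la r_i$ equals $e$. So $\varphi(q_\la r_i)\ne0$ and $(\la,i)$ is an edge.
\end{proof}

In particular, the finite groups in $\var S$ lie in the variety generated by the subgroups of $S$. The centralizer of a chief factor $X$ of a group $K$ is denoted by $C_K(X)$. The next fact is well known.

\begin{Lemma}\label{chief}
Let $U\le G_1\times\dots\times G_N$ for finite groups $G_t$, let $\theta\colon U\to K$ be a surjective homomorphism and let $X$ be a chief factor of $K$. There are an index $t$ and a chief factor $X'$ of $G_t$ such that $|X|\le|X'|$ and, for all $u\in U$,
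\[u_t\in C_{G_t}(X')\ \Longrightarrow\ \theta(u)\in C_K(X).\]
\end{Lemma}
\begin{proof}
Chief series of the $G_t$ combine to a normal series of their product. Its intersection with $U$ is a normal series of $U$, and each factor of the latter embeds $U$-equivariantly into a chief factor $X'$ of some $G_t$, on which $U$ acts through the $t$th coordinate. Regard $X$ as a chief factor of $U$. By the Jordan--H\"older theorem it is $U$-isomorphic to a section of one of these factors.
\end{proof}

We collect what is needed about the variety generated by a finite group $G$; see \cite[Chapter 5]{Ne}. It is locally finite, and it is finitely based \cite{OP}. Its finite nilpotent members have bounded class. By Lemma \ref{chief}, each chief factor $X$ of a finite group $K\in\var G$ satisfies
\begin{equation}\label{bounds}
|X|\le|G|\quad\text{and}\quad |K:C_K(X)|\le|G|.
\end{equation}
Recall also that the Fitting subgroup of a finite group $K$ is the intersection of all $C_K(X)$.

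\subsection{A criterion for the finite basis property}
For a semigroup variety $\mathbf V$ and a positive integer $m$ consider the condition
\begin{itemize}
\item[$(\mathrm L_m)$] if all $m$-generated subsemigroups of $M(\D)$ lie in $\mathbf V$, then so does $M(\D)$.
\end{itemize}
A finitely based variety satisfies $(\mathrm L_m)$ for all large $m$. For the converse, let $\mathbf{RS}_n$ be the variety generated by all completely $0$-simple semigroups over groups of exponent dividing $n$. We use two results from \cite[Section 3]{HKMST}. First, $\mathbf{RS}_n$ is finitely based. Second (\emph{Kublanovsky's lemma}), any two distinct regular elements of a member of $\mathbf{RS}_n$ are separated by a homomorphism onto a completely simple or completely $0$-simple semigroup. The next proof follows the pattern of \cite{Vo19}; the statement is closely related to Kublanovsky's work on varieties generated by completely $0$-simple semigroups \cite{Ku}.

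\begin{Prop}\label{criterion}
A finite strict regular semigroup $S$ is finitely based if and only if $\var S$ satisfies $(\mathrm L_m)$ for some $m$.
\end{Prop}
\begin{proof}
Assume $(\mathrm L_m)$. Let $G$ be the direct product of the maximal subgroups of $S$ and let $n=2|G|$. Enlarge $m$ so that $m\ge3$ and both $\mathbf{RS}_n$ and $\var G$ have bases in $m$ variables. Let $\mathbf W$ be defined by all identities of $S$ in at most $m$ variables. By Birkhoff's theorem \cite{Bi}, $\mathbf W$ is finitely based. We show that it satisfies every identity of $S$.

We have $\mathbf W\subseteq\mathbf{RS}_n$, and the groups in $\mathbf W$ are locally finite. So each finite subset of a completely simple or $0$-simple member of $\mathbf W$ lies in a subsemigroup $M(\D)$, possibly with a zero adjoined. By $(\mathrm L_m)$ this subsemigroup lies in $\var S$. (If a zero is adjoined, it is a quotient of the product of $M(\D)$ with a two-element subsemilattice.) Call a word \emph{regular} if it takes only regular values in the members of $\mathbf W$. Kublanovsky's lemma now gives:
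\begin{itemize}
\item[(a)] An identity of $S$ between regular words holds in $\mathbf W$.
\end{itemize}
Call a word \emph{indecomposable} if it is not a product of two non-empty words without a common letter. Then:
\begin{itemize}
\item[(b)] An indecomposable word $w$ of length at least $2$ is regular.
\end{itemize}
Indeed, the directed graph formed by the factors of length $2$ of $w$ is strongly connected. So there is a possibly empty word $z$ such that $wzw$ has the same factors of length $2$ as $w$. Then $w\approx(wz)^nw$ holds in the generators of $\mathbf{RS}_n$, hence in $\mathbf W$.

Write $\mathrm c(w)$ for the set of letters of $w$. We also need:
\begin{itemize}
\item[(c)] Let $S$ satisfy $pwq\approx p'w'q'$, where the sets $\mathrm c(p)=\mathrm c(p')$, $\mathrm c(w)=\mathrm c(w')\neq\emptyset$ and $\mathrm c(q)=\mathrm c(q')$ are pairwise disjoint. Suppose that $w$ and $w'$ have the same first letter unless $p$ is empty, and the same last letter unless $q$ is empty. Then $S$ satisfies $w\approx w'$.
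\end{itemize}
To see this, let $w$ and $w'$ take values $a$ and $b$ in a completely simple or $0$-simple quotient of $S$, where we may assume $a\ne0$. Send the letters of $p$ to an idempotent $e\Rc a$ and those of $q$ to an idempotent $f\Lc a$. Then $a=ebf$, with $e$ or $f$ omitted if $p$ or $q$ is empty. So $b\neq0$, and the assumption on first and last letters gives $ebf=b$.

Now let $u\approx v$ hold in $S$. If $S$ is completely regular, then $\mathbf W$ satisfies $x\approx x^{n+1}$ and (a) applies. If $A_2\in\var S$, then $u$ and $v$ have the same first letter, the same last letter and the same factors of length $2$ \cite{Tr}. Write $u=u_1\cdots u_k$ with indecomposable factors no two of which share a letter. Then $v=v_1\cdots v_k$, where $v_j$ has the same first letter, last letter and factors of length $2$ as $u_j$. By (c), $S$ satisfies $u_j\approx v_j$. This identity is trivial if $u_j$ is a letter, and holds in $\mathbf W$ by (a) and (b) otherwise.

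There remains the case that $S$ is $E$-solid but not completely regular; then $B_2\in\var S$. Here $S$, and so $\mathbf W$, satisfies $(x^ny^n)^{n+1}\approx x^ny^n$. Thus products of two idempotents are regular in $\mathbf W$, and therefore so are products of regular elements. Call a letter $y$ a \emph{bridge} of $u$ if $u=pyq$ with $\mathrm c(p)$, $\{y\}$, $\mathrm c(q)$ pairwise disjoint. Sending the letters of $p$, the letter $y$ and the letters of $q$ to the matrix units $e_{11}$, $e_{12}$ and $e_{22}$ of $B_2$, we see that $v=p'yq'$ with $\mathrm c(p')=\mathrm c(p)$ and $\mathrm c(q')=\mathrm c(q)$. Hence
\[u=u_0y_1u_1\cdots y_ku_k,\qquad v=v_0y_1v_1\cdots y_kv_k,\]
where $y_1,\dots,y_k$ are all the bridges of $u$ and of $v$, and $\mathrm c(u_j)=\mathrm c(v_j)$. The non-empty words among the $u_j$ and $v_j$ are regular by (b). Let $y_0$ and $y_{k+1}$ be empty. By (c), $S$ satisfies
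\begin{equation}\label{piece}
y_ju_jy_{j+1}\approx y_jv_jy_{j+1}\qquad(0\le j\le k),
\end{equation}
and it suffices to prove \eqref{piece} in $\mathbf W$ whenever $u_j$ is non-empty.

Suppose that $S$ is not orthodox. Then $\var S$ contains the semigroup of a $4$-cycle in which one edge $(\la_2,i_2)$ has a label $z\ne1$ and the other three have label $1$. Let $j<k$ and let $x$ be the last letter of $u_j$. Send $x$ to $(i_1,1,\la_2)$, $y_{j+1}$ to $(i_2,1,\la_1)$ and all other letters to $(i_1,1,\la_1)$. The group component of $u$ is $z$, so $xy_{j+1}$ is a factor of $v$, and $v_j$ ends with $x$. Dually, $u_j$ and $v_j$ have the same first letter if $j>0$. By (c) and (a), $u_j\approx v_j$ holds in $\mathbf W$.

Finally, suppose that $S$ is orthodox. Its completely simple and $0$-simple quotients are then given by block graphs with all labels $1$. So in $S$, and hence in $\mathbf W$, products of idempotents are idempotent, and
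\[eft=efet,\qquad sef=sfef\]
hold for all idempotents $e,f$ and all elements $s,t$. Let $u_j$ and $v_j$ take values $a$ and $b$ in a member of $\mathbf W$. Substituting $y_j^n$ and $y_{j+1}^n$ for $y_j$ and $y_{j+1}$ in \eqref{piece} and using (a), we get $eaf=ebf$ for all idempotents $e,f$. (Here and below the factors on the left are omitted if $j=0$, and those on the right if $j=k$.) Choose idempotents with $eaf=a$ and $e'bf'=b$. Then $a=ebf$ and $b=e'ebff'$, whence $b=bff'=e'eb$. It follows that $bft=bf'ft=bf'ff't=bt$, and dually $seb=sb$. So $sat=sbt$ for all $s,t$, as required.
\end{proof}

\section{The semigroup $A_2\times K$ is strongly non-finitely based for non-nilpotent $K$}\label{negative}

An identity in few variables sees only a small part of a gain graph, and in a graph of large girth such a part is a forest. On the other hand, we shall see that in a finitely generated variety the action of the labels on a chief factor is determined by a colouring of the vertices with a bounded number of colours. The following lemma shows that most labellings admit no such colouring.

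\begin{Lemma}\label{random}
Let $C$ be a proper normal subgroup of a finite group $K$ and let $k,n\ge1$. There is a gain graph $(D,K,\ga)$ such that $D$ has no cycle of length at most $k$, and such that for no colouring of the vertices with $n$ colours does the coset $\ga(\la,i)C$ depend only on the colours of $\la$ and $i$.
\end{Lemma}
\begin{proof}
Let $d>n^2+\log_2n$ be an integer. There are $2d$-regular graphs of girth greater than $k$ \cite{ES}, and passing to the bipartite double cover we get a bipartite one, $D$. Let it have $v$ vertices and so $dv$ edges, and put $q=|K:C|\ge2$. There are $q^{dv}$ labellings of $D$ by $K/C$. At most $n^vq^{n^2}$ of them are determined by a colouring with $n$ colours, and this number is smaller than $q^{dv}$. Lift one of the remaining labellings to $K$.
\end{proof}

We arrive at the first main result.

\begin{Thm}\label{nonnilpotent}
Let $S$ be a finite semigroup and let $\mathbf V$ be a subvariety of $\var S$ which contains $A_2$ and a finite non-nilpotent group $K$. Then $\mathbf V$ satisfies none of the conditions $(\mathrm L_m)$. In particular, $\mathbf V$ is not finitely based, and $A_2\times K$ is strongly non-finitely based.
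\end{Thm}
\begin{proof}
Since $K$ is not nilpotent, it has a chief factor $X$ with $C:=C_K(X)\ne K$. Given $m$, let $\D=(D,K,\ga)$ be as in Lemma \ref{random}, for $k=4m+4$ and $n=|S|$. By \eqref{small}, each $m$-generated subsemigroup of $M(\D)$ lies in some $M(D',K',\ga)$ with $D'$ a forest. By Corollary \ref{withA2} it belongs to $\mathbf V$.

Suppose that $M(\D)\in\var S$. Let $h_t$, $U$ and $\theta$ be given by Lemma \ref{member}. By Lemma \ref{chief} there is an index $t$ such that two elements of $U$ with the same $t$th coordinate have the same image in $K/C$. The $t$th coordinate of $\wt\ga(\la,i)$ is $h_t(\la)h_t(i)$. So $\ga(\la,i)C$ depends only on the elements $h_t(\la)$ and $h_t(i)$ of $S$. This contradicts the choice of $\D$. Thus $M(\D)\notin\mathbf V$ and $(\mathrm L_m)$ fails.
\end{proof}

\section{The classes $\Wc(G,n)$}\label{classW}

The construction of the previous section is not available among block graphs. We show that here the existence of bounded colourings is a local condition, and that it is the only condition needed to keep a variety finitely generated.

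\subsection{Width}
Let $(D,K,\ga)$ be a gain graph on a block graph and let $C$ be a normal subgroup of $K$. Two vertices on the same side of the same block are \emph{$C$-equivalent} if every closed walk of length $4$ through both of them has its gain in $C$. For left vertices $i,j$ this says that $\ga(\la,i)^{-1}\ga(\la,j)C$ does not depend on $\la$. So we have an equivalence relation, and it is invariant under switching. The \emph{width modulo $C$} is the largest number of classes on one side of one block.

The labelling is \emph{normalized} if each block has a left and a right vertex all of whose edges have label $1$. This can always be achieved by switching. If the edges joining two vertices $v$ and $w$ to each common neighbour have congruent labels modulo $C$, then $v$ and $w$ are $C$-equivalent. For a normalized labelling the converse holds as well.

Fix a finite group $G$ and a positive integer $n$. Let $\Wc=\Wc(G,n)$ be the class of all gain graphs $(D,K,\ga)$ such that
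\begin{enumerate}
\item $D$ is a block graph,
\item $K\in\var G$,
\item the width modulo $C_K(X)$ is at most $n$ for every chief factor $X$ of $K$.
\end{enumerate}
This class is closed under switching, duplication of vertices, passage to induced subgraphs and passage to quotients of the group.

\begin{Lemma}\label{closure}
Let $\mathcal C$ be a finite set of finite semigroups such that $\Sg_e\in\Wc$ for all their idempotents $e$. If $M(\D)\in\var\mathcal C$, then $\D\in\Wc$.
\end{Lemma}
\begin{proof}
Let $\D=(D,K,\ga)$ and take $h_t$, $U$, $\theta$ from Lemma \ref{member}. Clearly $K\in\var G$. Each $h_t$ maps a component of $D$ into a block, and non-edges are reflected, so $D$ is a block graph. Given a chief factor $X$ of $K$, choose $t$ and $X'$ by Lemma \ref{chief}. Let $v,w$ lie on the same side of a block, and suppose that $h_tv$ and $h_tw$ are equivalent modulo the centralizer of $X'$. The $\wt\ga$-gain $u\in U$ of a closed walk of length $4$ through $v$ and $w$ then has $u_t$ centralizing $X'$. So the $\ga$-gain $\theta(u)$ of this walk lies in $C_K(X)$. Hence the width modulo $C_K(X)$ is at most $n$.
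\end{proof}

\begin{Lemma}\label{local}
There is $m=m(G,n)$ such that, whenever $\D\notin\Wc$, the semigroup $M(\D)$ has an $m$-generated subsemigroup isomorphic to some $M(\D')$ with $\D'\notin\Wc$.
\end{Lemma}
\begin{proof}
If (1) fails, take $A_2$. If (2) fails, then, as $\var G$ is finitely based, a subgroup of $K$ with a bounded number of generators lies outside $\var G$. So let (1) and (2) hold, and let the width modulo $C=C_K(X)$ exceed $n$, where $X=A/B$. Choose $n+1$ pairwise inequivalent vertices on one side of a block. For each pair of them choose two vertices on the other side that witness the inequivalence. Let $D'$ be induced on all these vertices. Let $K'$ be generated by the labels of $D'$, a transversal of $C$ in $K$ and a transversal of $B$ in $A$. By \eqref{bounds} and local finiteness, $|K'|$ is bounded in terms of $G$ and $n$. The group $(A\cap K')/(B\cap K')$ is a chief factor of $K'$ with centralizer $C\cap K'$, since it is naturally isomorphic to $X$ and $K'C=K$. Therefore $(D',K',\ga)\notin\Wc$.
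\end{proof}

\subsection{Reduction of the graph}
Our next aim is to show that finitely many members of $\Wc$ suffice to generate the variety of all the corresponding semigroups. The tool is a form of commutator collection. It is essentially the normal form in the cube groups of Host and Kra \cite{HK}, and it replaces the commutator lemma of G.~Higman used in \cite{OP,KN}.

Let $\Omega$ be a finite set and $K$ a group. Suppose that normal subgroups $N_\si$ of $K$ are given for all $\si\subseteq\Omega$, such that
\begin{equation}\label{filtration}
N_\emptyset=K,\qquad[N_\si,N_\tau]\le N_{\si\cup\tau},\qquad N_\si=1\ \text{ if }|\si|>d.
\end{equation}
For $g\in N_\si$ let $g^{[\si]}$ be the function on the power set of $\Omega$ which has value $g$ on the sets containing $\si$ and value $1$ elsewhere. Let $P$ be the group generated by all these functions under pointwise multiplication.

\begin{Lemma}\label{cube}
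An element of $P$ is determined by its values on the sets of size at most $d$.
\end{Lemma}
\begin{proof}
List the subsets of $\Omega$ as $\si_1,\si_2,\dots$ in order of non-decreasing size. Let $P_k$ be generated by all $g^{[\si_l]}$ with $l\ge k$. We have $[g^{[\si]},h^{[\tau]}]=[g,h]^{[\si\cup\tau]}$, and $\si\cup\tau$ does not precede $\tau$ in the list. So each $P_k$ is normal in $P$. For $1\ne f\in P$ choose $k$ with $f\in P_k\setminus P_{k+1}$. Then $f=g^{[\si_k]}f'$ with $1\neq g\in N_{\si_k}$ and $f'\in P_{k+1}$. It follows that $|\si_k|\le d$ and $f(\si_k)=g\ne1$.
\end{proof}

The lemma will be used as follows. For a subgroup $Q\le P$, let $U$ be the group of restrictions of its elements to the sets of size at most $d$. Then evaluation at $\Omega$ induces a well-defined homomorphism $\theta\colon U\to K$. For a nilpotent group $F$ we write $F=F_1\ge F_2\ge\cdots$ for its lower central series.

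\begin{Lemma}\label{blocks}
Let $\D=(D,K,\ga)$ be a gain graph on a block graph, and let $F$ be a nilpotent normal subgroup of $K$ of class at most $c$, where $c\ge1$. Suppose that the width modulo $F$ is at most $w$. Then $M(\D)$ lies in the variety generated by those subsemigroups $M(D',K,\ga)$ for which every block of $D'$ has at most $2w+2c$ vertices.
\end{Lemma}
\begin{proof}
Let $\ga$ be normalized and choose a representative of each $F$-equivalence class. Let $\Omega$ be the vertex set of $D$. For $\si\subseteq\Omega$, let $h_\si$ fix the vertices in $\si$ and send every other vertex to its representative. This is a homomorphism of $D$ onto an induced subgraph $D_\si$. It maps each block into itself and preserves labels modulo $F$.

Put $N_\emptyset=K$ and $N_\si=F_{\lceil|\si|/2\rceil}$ for $\si\ne\emptyset$. Then \eqref{filtration} holds with $d=2c$. For an edge $\ep=(\la,i)$, the function $\si\mapsto\ga(h_\si\ep)$ depends only on $\si\cap\{\la,i\}$ and takes its values in a single coset of $F$. So it has the form
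\[g^{[\emptyset]}\,a^{[\{\la\}]}\,b^{[\{i\}]}\,z^{[\{\la,i\}]}\qquad(g\in K,\ a,b,z\in F)\]
and belongs to $P$. Its value at $\Omega$ is $\ga(\ep)$. Taking $Q=P$, we see that the homomorphisms $h_\si\colon D\to D_\si$ with $|\si|\le2c$ cover $\ga$. They reflect non-edges because they preserve the blocks, and they separate vertices because $2c\ge2$. Now apply Lemma \ref{build}.
\end{proof}

\begin{Cor}\label{graph}
For each $b$ there is $m=m(b,n)$ such that, if $\D=(D,K,\ga)\in\Wc$ and $|K|\le b$, then $M(\D)$ lies in the variety generated by its subsemigroups $M(D',K,\ga)$ of order at most $m$.
\end{Cor}
\begin{proof}
The Fitting subgroup of $K$ is an intersection of at most $2^b$ centralizers of chief factors, so the width modulo this subgroup is at most $n^{2^b}$. By Lemma \ref{blocks} we may assume that the blocks of $D$ have bounded size. They then fall into a bounded number of isomorphism types of $K$-labelled graphs. Choose one block of each type. For a set $\si$ of at most two blocks, let $h_\si$ fix the blocks in $\si$ and the chosen blocks, and let it map every other block by a label preserving isomorphism onto the chosen block of its type. These homomorphisms have images of bounded size, separate vertices and reflect non-edges. They cover $\ga$, with $U$ the diagonal copy of $K$. Lemma \ref{build} applies.
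\end{proof}

\subsection{Reduction of the group}
In the proof of the Oates--Powell theorem, a large group is shown to lie in the variety generated by certain proper subgroups. These need not contain the labels. We must therefore move the labels into the subgroups, and do so without increasing the width.

\begin{Lemma}\label{group}
There is $b=b(G)$ such that, for each $(D,K,\ga)\in\Wc$, the semigroup $M(D,K,\ga)$ lies in the variety generated by semigroups $M(D,K',\ga')$ with $(D,K',\ga')\in\Wc$ and $|K'|\le b$.
\end{Lemma}
\begin{proof}
Let $c\ge1$ bound the class of the finite nilpotent groups in $\var G$. Let $\Phi$ and $F$ be the Frattini and Fitting subgroups of $K$. By theorems of Gasch\"utz \cite[III.4]{Hu}, $F/\Phi$ is the product of all abelian minimal normal subgroups of $K/\Phi$, and it has a complement $L/\Phi$. Write it as a direct product $A_1/\Phi\times\dots\times A_s/\Phi$ of some of them. Let $B_1/\Phi,\dots,B_r/\Phi$ be all the non-abelian minimal normal subgroups of $K/\Phi$.

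Suppose first that $s\le c$ and $r\le2^{|G|}$. The centralizer $Z$ of the socle of $K/\Phi$ contains $F/\Phi$. The subgroup $Z\cap(L/\Phi)$ is normal in $K/\Phi$. A minimal normal subgroup inside it would be abelian and so would lie in $F/\Phi$, which is impossible. Hence $Z=F/\Phi$, and \eqref{bounds} gives $|K/\Phi|\le|G|^{2s+r}$. Thus $K$ has a bounded number of generators, and $|K|$ is bounded by a number $b$ depending on $G$ only.

By induction on $|K|$, it suffices in the other cases to put $M(D,K,\ga)$ into the variety generated by semigroups coming from members of $\Wc$ with graph $D$ and smaller groups. Let $\ga$ be normalized. We shall construct a set $\Omega$, a family $(N_\si)$ satisfying \eqref{filtration} with $d<|\Omega|$, subgroups $K_\si\le K$ which are proper for $\si\ne\Omega$, and maps $\pi_\si\colon K\to K_\si$ with the following properties:
\begin{itemize}
\item[(a)] $\pi_\Omega$ is the identity map, and for each $g\in K$ the function $\si\mapsto\pi_\si(g)$ belongs to $P$;
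\item[(b)] for each chief factor $X$ of $K$, the coset $\pi_\si(g)C_K(X)$ depends only on $\si$ and $gC_K(X)$.
\end{itemize}
Let us see that this is enough. Take $Q$ to be generated by the functions in (a). Lemmas \ref{cube} and \ref{build}, with all $h_\si$ the identity of $D$, show that $M(D,K,\ga)$ lies in the variety generated by the $M(D,K_\si,\pi_\si\ga)$ with $|\si|\le d$. Let $X'$ be a chief factor of $K_\si$. Lemma \ref{chief}, applied to $K_\si\le K$, gives a chief factor $X$ of $K$ such that $C_K(X)\cap K_\si$ centralizes $X'$. As $\ga$ is normalized, (b) shows that vertices which are $C_K(X)$-equivalent for $\ga$ are $C_{K_\si}(X')$-equivalent for $\pi_\si\ga$. So $(D,K_\si,\pi_\si\ga)\in\Wc$.

\emph{Case $s>c$.} Let $\Omega=\{1,\dots,s\}$, $d=c$, $N_\emptyset=K$, and $N_\si=F_{|\si|}$ for $\si\neq\emptyset$. For each $g\in K$ fix a factorization $g=la_1\cdots a_s$ with $l\in L$ and $a_i\in A_i$. Put
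\[\pi_\si(g)=l\prod_{i\in\si}a_i,\qquad K_\si=L\prod_{i\in\si}A_i,\]
with the factors in increasing order. Then $K_\si$ is proper for $\si\neq\Omega$, and (a) is clear. Property (b) holds because $\pi_\si(g)\equiv g$ modulo $F$.

\emph{Case $r>2^{|G|}$.} Let $\Omega=\{1,\dots,r\}$, $d=2^{|G|}$ and $C_i=C_K(B_i/\Phi)$. We have $B_j\le C_i$ exactly when $j\ne i$, so the $C_i$ are distinct. The group $K/C_i$ has a unique minimal normal subgroup, $B_iC_i/C_i$, and this subgroup is perfect. It is therefore not contained in the Frattini subgroup of $K/C_i$. So there is a proper subgroup $L_i\ge C_i$ of $K$ with $L_iB_i=K$.

Choose a subgroup $\wt K$ of a finite power of $G$ and a surjective homomorphism $\eta\colon\wt K\to K$, and let $\wt C_i=\eta^{-1}(C_i)$. Let $\wt E_i$ be minimal among the normal subgroups of $\wt K$ not contained in $\wt C_i$. If $N$ is any such normal subgroup, then the images of $N$ and $\wt E_i$ in $K/C_i$ both contain the perfect group $B_iC_i/C_i$. Hence $[N,\wt E_i]\not\le\wt C_i$, and minimality gives $\wt E_i=[N,\wt E_i]\le N$. We have shown that
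\begin{equation}\label{split}
N\le\wt C_i\ \text{ or }\ \wt E_i\le N\qquad\text{for every normal subgroup $N$ of $\wt K$.}
\end{equation}
Put $E_i=\eta(\wt E_i)$. By \eqref{split}, $E_i\le B_i$, so that $E_i\le C_j$ for $j\ne i$. Also $B_i\le E_iC_i$, whence $L_iE_i=K$.

Let $N$ be the kernel of a coordinate projection of $\wt K$. At most $d$ of the distinct subgroups $\wt C_i$ contain $N$, since $|\wt K:N|\le|G|$. By \eqref{split}, at most $d$ of the $\wt E_i$ are non-trivial in this coordinate. Consequently any $d+1$ of the $\wt E_i$ intersect trivially, and the groups
\[N_\emptyset=K,\qquad N_\si=\eta\Bigl(\bigcap_{i\in\si}\wt E_i\Bigr)\quad(\si\ne\emptyset)\]
satisfy \eqref{filtration}.

For $g\in K$ choose $z_i(g)\in E_i$ with $gz_i(g)\in L_i$. Since $C_i\le L_i$, we can let $z_i(g)$ depend only on $gC_i$. Put
\[\pi_\si(g)=g\prod_{i\notin\si}z_i(g),\qquad K_\si=\bigcap_{i\notin\si}L_i\qquad(K_\Omega=K).\]
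For $i\notin\si$ we have $\pi_\si(g)\equiv gz_i(g)$ modulo $C_i$, so $\pi_\si(g)\in K_\si$. As a function of $\si$, the $i$th factor of the product is $z_i(g)^{[\emptyset]}(z_i(g)^{-1})^{[\{i\}]}$, which gives (a). Finally, let $X$ be a chief factor of $K$. By \eqref{split}, for each $i$ either $E_i\le C_K(X)$ or $C_K(X)\le C_i$. In the first case $z_i(g)$ is trivial modulo $C_K(X)$, and in the second it depends only on $gC_K(X)$. This proves (b).
\end{proof}

Putting the two reductions together we obtain the second main result.

\begin{Thm}\label{solid}
Every finite $E$-solid strict regular semigroup $S$ embeds into a finitely based finite $E$-solid strict regular semigroup $T$. If $S$ is completely simple, then $T$ can be chosen completely simple.
\end{Thm}
\begin{proof}
Let $G$ be the direct product of the maximal subgroups of $S$ and let $n=|S|$. Then $\Sg_e\in\Wc=\Wc(G,n)$ for all $e\in E(S)$. By Lemma \ref{group} and Corollary \ref{graph} there are $\D_1,\dots,\D_k\in\Wc$ such that $M(\D_1),\dots,M(\D_k)$ generate a variety containing $M(\D)$ for every $\D\in\Wc$. Let
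\[T=S\times M(\D_1)\times\dots\times M(\D_k).\]
This is an $E$-solid strict regular semigroup into which $S$ embeds. By Lemma \ref{closure}, applied to the set of its factors, $M(\D)\in\var T$ if and only if $\D\in\Wc$. By Lemma \ref{local}, $\var T$ satisfies $(\mathrm L_m)$ for some $m$, and Proposition \ref{criterion} shows that $T$ is finitely based.

If $S$ is completely simple, use only the members of $\Wc$ whose graph is complete. Both reductions preserve completeness, and $M(\D)$ has a zero and a non-zero idempotent if its graph is not complete. So the same argument applies.
\end{proof}

\section{The strongly non-finitely based locally inverse semigroups}\label{description}

It remains to consider strict semigroups with nilpotent subgroups. In this case all restrictions on the sandwich matrix can be dropped.

\begin{Prop}\label{nilpotent}
Let $G$ be a finite nilpotent group of class at most $c$, where $c\ge1$, and let $T$ be a finite strict regular semigroup whose subgroups lie in $\var G$. Suppose that $\var T$ contains $A_2$ and all $M(D,G,\ga)$ for which $D$ is complete and has at most $2c+2$ vertices. Then $\var T$ contains every $M(D,K,\ga)$ with $K\in\var G$, and $T$ is finitely based.
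\end{Prop}
\begin{proof}
Let $K\in\var G$, and choose $U\le G^N$ and a surjective homomorphism $\theta\colon U\to K$. Lift each label $\ga(\ep)$ to $U$. The coordinates of the lifts are labellings $\ga_1,\dots,\ga_N$ of $D$ by $G$. Extend them arbitrarily to the complete graph $\overline D$ on the same vertices. Then $N$ copies of the inclusion $D\to\overline D$ cover $\ga$. By Corollary \ref{withA2}, $M(D,K,\ga)$ lies in the variety generated by $A_2$ and the $M(\overline D,G,\ga_t)$. The latter belong to $\var T$ by Lemma \ref{blocks}, applied with $F=G$ and $w=1$.

Thus $M(D,K,\ga)\in\var T$ if and only if $K\in\var G$. Since $\var G$ is finitely based, $\var T$ satisfies $(\mathrm L_m)$ for some $m$, and Proposition \ref{criterion} applies.
\end{proof}

The description announced in the introduction is now at hand.

\begin{Thm}\label{main}
The following conditions on a finite locally inverse semigroup $S$ are equivalent:
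\begin{enumerate}
\item $S$ is not strongly non-finitely based;
\item $S$ embeds into a finitely based finite strict regular semigroup;
\item $S$ is strict, and either its pseudosemilattice is associative or all its subgroups are nilpotent.
\end{enumerate}
\end{Thm}
\begin{proof}
Clearly (2) implies (1). Suppose that (3) fails. If $S$ is not strict, then some $eSe$ is a finite inverse monoid which is not a Clifford semigroup. So $B_2^1$ divides $S$, and $S$ is inherently non-finitely based \cite{Sa1}. Otherwise $S$ is not $E$-solid and has a non-nilpotent subgroup. Then $A_2\in\var S$, and Theorem \ref{nonnilpotent} shows that (1) fails.

Now assume (3). If the pseudosemilattice is associative, then (2) follows from Theorem \ref{solid}. If all subgroups are nilpotent, let $G$ be the direct product of the maximal ones. Let $T$ be the direct product of $S$, $A_2$ and the finitely many semigroups $M(D,G,\ga)$ listed in Proposition \ref{nilpotent}. Then $S$ embeds into $T$, and $T$ is strict and finitely based.
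\end{proof}

Condition (3) can be read off the multiplication table, so the property of being strongly non-finitely based is decidable for finite locally inverse semigroups.

\section{Supplements and Applications}\label{supplements}

Theorem \ref{nonnilpotent} provides regular semigroups which are strongly, but not inherently, non-finitely based. One of them is the $25$-element semigroup obtained from the path with three edges and the symmetric group of degree $3$. Others occur in the classical monoids.

\begin{Cor}
The principal factor of rank $r$ is strongly non-finitely based in the monoid of all transformations of a $k$-element set if $3\le r<k$, and in the monoid of all $k\times k$ matrices over a finite field if $2\le r<k$.
\end{Cor}
\begin{proof}
The structure groups, the symmetric and the general linear group of degree $r$, are not nilpotent. Two distinct $r$-element subsets are transversals of a common partition, but not of the same partitions. Likewise, two distinct $r$-dimensional subspaces have a common complement, but not the same complements. So the graphs are not block graphs.
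\end{proof}

For a typical sandwich matrix, nilpotency decides the finite basis property itself.

\begin{Cor}
Let $G$ be a finite group, and let the entries of a $k\times k$ sandwich matrix be chosen independently and uniformly from $G\cup\{0\}$. With probability tending to $1$ as $k\to\infty$, the resulting Rees matrix semigroup is finitely based if $G$ is nilpotent, and strongly non-finitely based if it is not.
\end{Cor}
\begin{proof}
With probability tending to $1$, the matrix has no zero row or column and contains each member of any fixed finite list of matrices as a submatrix. Apply Proposition \ref{nilpotent} or Theorem \ref{nonnilpotent}.
\end{proof}

If all Sylow subgroups are abelian, no enlargement is needed in Theorem \ref{solid}. This leads to an exact analogue of the dichotomy for pseudosemilattices in \cite{AO}.

\begin{Thm}\label{Agroups}
Let $S$ be a finite locally inverse semigroup all of whose subgroups have abelian Sylow subgroups. If $S$ is strict and its pseudosemilattice is associative, then $S$ is finitely based. If some subgroup of $S$ is non-abelian, then the converse holds too.
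\end{Thm}
\begin{proof}
A non-abelian group with abelian Sylow subgroups is not nilpotent, so the converse follows from Theorem \ref{main}. Let $S$ be strict and $E$-solid, let $G$ be the direct product of its maximal subgroups, and let $n=|S|$. As $G$ has abelian Sylow subgroups, the orders of the subdirectly irreducible groups in $\var G$ are bounded by some $b$ \cite{Ol,FM}. Let $m$ exceed the numbers given by Lemma \ref{local} and Corollary \ref{graph}.

Suppose that all $m$-generated subsemigroups of $M(D,K,\ga)$ lie in $\var S$. By Lemmas \ref{closure} and \ref{local}, $(D,K,\ga)\in\Wc(G,n)$. The group $K$ is a subdirect product of quotients $K'$ of order at most $b$. By Lemma \ref{build}, $M(D,K,\ga)$ lies in the variety generated by the corresponding quotients $M(D,K',\ga')$. The $m$-generated subsemigroups of these quotients lie in $\var S$, so by Corollary \ref{graph} the quotients themselves do. Thus $(\mathrm L_m)$ holds, and $S$ is finitely based by Proposition \ref{criterion}.
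\end{proof}

We conclude with e-varieties, that is, classes of regular semigroups closed under direct products, regular subsemigroups and homomorphic images. Let $\evar S$ be the e-variety generated by $S$. The e-varieties of locally inverse semigroups are precisely the classes defined by \emph{bi-identities} \cite{Au94,Au95}. These are identities in multiplication and the canonical extension of $\wedge$, in which the variables come in pairs $x,x'$ to be interpreted as mutually inverse elements. Both operations are preserved on passing to a regular subsemigroup.

\begin{Lemma}\label{evar}
If $S$ is a finite regular semigroup and $M(\D)\in\var S$, then $M(\D)\in\evar S$.
\end{Lemma}
\begin{proof}
Take $Y\le S^N$, $\varphi$ and $J$ as in the proof of Lemma \ref{member}. If $M(\D)$ has no zero, then $J$ is the minimal ideal of $Y$; it is a regular subsemigroup of $S^N$ and is mapped onto $M(\D)$. Otherwise let $Z$ be the ideal of $S^N$ consisting of all elements that do not lie $\Jc$-above $J$. For $a,b\in J$ choose $w\in J$ with $a\Lc w\Rc b$ in $Y$. Then $ab\Rc aw\Lc w^2$ in $Y$. If $ab\notin Z$, then $w$ lies in a subgroup of $S^N$. In this case $w$ is a power of $w^2$, and so $ab\in J$. If $ab\in Z$, then $\varphi(ab)=0$ by the choice of $J$. Hence $J\cup Z$ is a regular subsemigroup of $S^N$, and the map which agrees with $\varphi$ on $J$ and sends $Z$ to $0$ is a homomorphism onto $M(\D)$.
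\end{proof}

\begin{Thm}\label{bi}
Let $S$ be a finite locally inverse semigroup.
\begin{enumerate}
\item If $S$ has a non-associative pseudosemilattice and a non-nilpotent subgroup, then $\evar S$ has no finite basis of bi-identities.
\item If $S$ is strict, then $\evar S$ has a finite basis of bi-identities if and only if $S$ is finitely based.
\end{enumerate}
\end{Thm}
\begin{proof}
Suppose that $\evar S$ has a finite basis of bi-identities. By \eqref{small} there is $m$ such that each evaluation of a member of this basis in a semigroup $M(\D)$ takes place in an $m$-generated subsemigroup $M(\D')$. If all these subsemigroups lie in $\var S$, then they lie in $\evar S$ by Lemma \ref{evar}. So $M(\D)$ satisfies the basis and belongs to $\evar S\subseteq\var S$. Thus $\var S$ satisfies $(\mathrm L_m)$. In view of Theorem \ref{nonnilpotent} and Proposition \ref{criterion}, this proves (1) and the direct implication in (2).

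For the converse, let $S$ be strict. By Kublanovsky's lemma, a regular member of $\var S$ is a subdirect product of completely simple and completely $0$-simple members of $\var S$. Each finite subset of such a factor lies in a subsemigroup $M(\D)$, possibly with a zero adjoined. This subsemigroup belongs to $\evar S$ by Lemma \ref{evar}. (If a zero is adjoined, then $S$ is not completely simple and so contains a two-element semilattice.) Hence the factors satisfy all bi-identities of $S$. It follows that $\evar S$ consists of all regular members of $\var S$. Any basis of the identities of $S$ is therefore a basis of its bi-identities.
\end{proof}

Combining Theorems \ref{main} and \ref{bi} we get:

\begin{Cor}
A finite strict regular semigroup lies in a finitely based e-variety generated by a finite locally inverse semigroup if and only if its pseudosemilattice is associative or all its subgroups are nilpotent.
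\end{Cor}

\begin{thebibliography}{99}

\bibitem{Au94} K.~Auinger, The bifree locally inverse semigroup on a set, \emph{J.~Algebra} \textbf{166} (1994), 630--650.

\bibitem{Au95} K.~Auinger, A system of bi-identities for locally inverse semigroups, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 979--988.

\bibitem{AO} K.~Auinger and L.~Oliveira, On the variety of strict pseudosemilattices, arXiv:1301.5485.

\bibitem{LN} S.~Bershadsky, S.~Kublanovsky and G.~Mashevitzky (eds.), The Lyapin's notebook: a collection of unsolved problems in Semigroup Theory, arXiv:2604.04763.

\bibitem{Bi} G.~Birkhoff, On the structure of abstract algebras, \emph{Proc. Cambridge Philos. Soc.} \textbf{31} (1935), 433--454.

\bibitem{Br} R.~M.~Bryant, The laws of finite pointed groups, \emph{Bull. London Math. Soc.} \textbf{14} (1982), 119--123.

\bibitem{ES} P.~Erd\H os and H.~Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} \textbf{12} (1963), 251--257.

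\bibitem{FM} R.~Freese and R.~McKenzie, Residually small varieties with modular congruence lattices, \emph{Trans. Amer. Math. Soc.} \textbf{264} (1981), 419--430.

\bibitem{Gr} R.~L.~Graham, On finite $0$-simple semigroups and graph theory, \emph{Math. Systems Theory} \textbf{2} (1968), 325--339.

\bibitem{GSV} S.~V.~Gusev, O.~B.~Sapir and M.~V.~Volkov, Strongly nonfinitely based monoids, \emph{J. Comb. Algebra} \textbf{9} (2025), 129--144.

\bibitem{HKMST} T.~E.~Hall, S.~I.~Kublanovskii, S.~Margolis, M.~V.~Sapir and P.~G.~Trotter, Algorithmic problems for finite groups and finite $0$-simple semigroups, \emph{J. Pure Appl. Algebra} \textbf{119} (1997), 75--96.

\bibitem{HK} B.~Host and B.~Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} \textbf{161} (2005), 397--488.

\bibitem{Ho} C.~H.~Houghton, Completely $0$-simple semigroups and their associated graphs and groups, \emph{Semigroup Forum} \textbf{14} (1977), 41--67.

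\bibitem{Hu} B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{JRZ} M.~Jackson, M.~M.~Ren and X.~Z.~Zhao, Nonfinitely based ai-semirings with finitely based semigroup reducts, \emph{J.~Algebra} \textbf{611} (2022), 211--245.

\bibitem{KN} L.~G.~Kov\'acs and M.~F.~Newman, Cross varieties of groups, \emph{Proc. Roy. Soc. London Ser. A} \textbf{292} (1966), 530--536.

\bibitem{Ku} S.~I.~Kublanovsky, On the rank of Rees--Sushkevich varieties, \emph{St. Petersburg Math. J.} \textbf{23} (2012), 679--730.

\bibitem{La} G.~Lallement, Demi-groupes r\'eguliers, \emph{Ann. Mat. Pura Appl.} \textbf{77} (1967), 47--129.

\bibitem{Ma83} G.~I.~Mashevitzky, An example of a finite semigroup without an irreducible basis of identities in the class of completely $0$-simple semigroups, \emph{Russian Math. Surveys} \textbf{38}:2 (1983), 192--193.

\bibitem{Ma84} G.~I.~Mashevitzky, On bases of completely simple semigroup identities, \emph{Semigroup Forum} \textbf{30} (1984), 67--76.

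\bibitem{Ma07} G.~Mashevitzky, A new method in the finite basis problem with applications to rank 2 transformation semigroups, \emph{Internat. J. Algebra Comput.} \textbf{17} (2007), 1431--1463.

\bibitem{Ne} H.~Neumann, \emph{Varieties of Groups}, Springer, Berlin, 1967.

\bibitem{OP} S.~Oates and M.~B.~Powell, Identical relations in finite groups, \emph{J.~Algebra} \textbf{1} (1964), 11--39.

\bibitem{Ol} A.~Yu.~Ol'shanskii, Varieties of finitely approximable groups, \emph{Math. USSR-Izv.} \textbf{3} (1969), 867--877.

\bibitem{RS} J.~Rhodes and B.~Steinberg, \emph{The $\mathfrak q$-theory of Finite Semigroups}, Springer, New York, 2009.

\bibitem{Sa1} M.~V.~Sapir, Problems of Burnside type and the finite basis property in varieties of semigroups, \emph{Math. USSR-Izv.} \textbf{30} (1988), 295--314.

\bibitem{Sa2} M.~V.~Sapir, Inherently nonfinitely based finite semigroups, \emph{Math. USSR-Sb.} \textbf{61} (1988), 155--166.

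\bibitem{Tr} A.~N.~Trahtman, Identities of a five-element $0$-simple semigroup, \emph{Semigroup Forum} \textbf{48} (1994), 385--387.

\bibitem{Vo89} M.~V.~Volkov, The finite basis question for varieties of semigroups, \emph{Math. Notes} \textbf{45} (1989), 187--194.

\bibitem{Vo01} M.~V.~Volkov, The finite basis problem for finite semigroups, \emph{Sci. Math. Jpn.} \textbf{53} (2001), 171--199.

\bibitem{Vo19} M.~V.~Volkov, Identities in Brandt semigroups, revisited, arXiv:1906.08175.

\end{thebibliography}
\end{document}
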